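\documentclass[reqno]{amsart}
\usepackage{geometry,amssymb,mathtools}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\mathfrak w}
\newcommand{\A}{\mathcal A}
\newcommand{\Sop}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jy}{\langle y\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[A Berry--Esseen theorem for cooperative motion]{Diffusive transport on the lattice: an optimal Berry--Esseen theorem for cooperative motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooperative motion is a walk on $\Z^d$ that jumps only when it meets $m-1$ independent copies of itself. For symmetric nearest neighbour steps, its rescaled law is known to converge to the Barenblatt profile of the porous medium equation. We determine the speed of this convergence: the error over convex sets is of exact order $n^{-1/(d(m-1)+2)}$, and a local limit theorem holds in total variation at the same rate. This is proven in every dimension, for every real $m>1$, and for every centered step law that generates the lattice and has finite moments, symmetric or not. The main tool is a mesh-uniform contraction estimate for the signed fluxes of diffusive transport.
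\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and outline}
The recursion
\begin{equation}\label{eq:cm}
 \rho_{n+1}=\rho_n+L(\rho_n^m),\qquad Lf(x)=\sum_z\nu(z)\big(f(x-z)-f(x)\big),
\end{equation}
for probability densities $\rho_n$ on $\Z^d$, with a step law $\nu$ and an exponent $m>1$, governs a nonlinear relative of the random walk, called \emph{cooperative motion}. A particle at position $X_n$, whose law is $\rho_n$, takes a $\nu$-distributed step with probability $\rho_n(X_n)^{m-1}$ and rests otherwise. For integer $m$, this means that it moves only if $m-1$ independent copies of $X_n$ occupy its site.

The case $d=1$, $m=2$ with steps $\pm1$ is the hipster random walk of Addario-Berry, Cairns, Devroye, Kerriou and Mitchell \cite{Hipster}. It serves as a model for critical recursions on trees, like the one for the resistance of the series-parallel graph \cite{HJ}. It was shown in \cite{Hipster} that $n^{-1/3}X_n$ converges in law to a Barenblatt profile. Addario-Berry, Beckman and Lin \cite{ABL} treated general exponents, and Addario-Berry, Barill, Cairns and Lin \cite{ABCL} have recently treated higher dimensions. (Their parameter $m$ is our $m-1$.) These results are the nonlinear counterparts of the central limit theorem for the simple random walk.

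As far as we know, the counterpart of the Berry--Esseen theorem has remained open, even for the hipster random walk. We prove it here with the optimal rate, for general centered steps, and in the stronger form of a local limit theorem.

\subsection{The rate of convergence}
We assume throughout that $\nu$ has mean zero and finite moments of all orders, and that its support generates the group $\Z^d$. Let $\Sigma$ be the covariance matrix of $\nu$. The Barenblatt solution of $\partial_tB=\frac12\operatorname{tr}(\Sigma D^2B^m)$ is
\[
 B(t,x)=t^{-d\beta}\Big(c_*-\frac{(m-1)\beta}{m}\,\frac{x\cdot\Sigma^{-1}x}{t^{2\beta}}\Big)_+^{1/(m-1)},
 \qquad \beta=\frac1{d(m-1)+2},
\]
where $c_*>0$ normalizes the mass to one.

\begin{theorem}[Local limit theorem with rate]\label{thm:main}
Let $d\ge1$, $m>1$ and $\E|X_0|^{d+1}<\infty$. There is a constant $C$ such that, for all $n\ge1$,
\begin{align}
 \sum_{x\in\Z^d}|\rho_n(x)-B(n,x)|&\le Cn^{-\beta},\label{eq:TV}\\
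 n^{dm\beta}\sup_{x\in\Z^d}|\rho_n(x)^m-B(n,x)^m|&\le Cn^{-\beta}.\label{eq:sup}
\end{align}
\end{theorem}

\begin{corollary}[Berry--Esseen theorem]\label{cor:BE}
Under the same hypotheses, there are $C>c>0$ such that, for all $n\ge1$,
\begin{equation}\label{eq:BE}
 cn^{-\beta}\le\sup_{A\subset\R^d\text{ convex}}\Big|\mathbb P(n^{-\beta}X_n\in A)-\int_AB(1,x)\dd x\Big|\le Cn^{-\beta}.
\end{equation}
For an arbitrary law of $X_0$, the errors in \eqref{eq:TV} and \eqref{eq:BE} still tend to zero.
\end{corollary}

The rates in \eqref{eq:TV} and \eqref{eq:sup} are optimal as well, see Remark \ref{rem:sharp}. At $m=1$, the formula for $\beta$ gives the classical exponent $1/2$.

After rescaling, \eqref{eq:cm} is an explicit finite difference scheme of mesh width $n^{-\beta}$, and \eqref{eq:TV} says that it is first order accurate in $L^1$. This holds although the rescaled initial data concentrate to a Dirac mass, and although $B$ is only H\"older continuous for $m>2$. The general $L^1$ error bounds for degenerate parabolic schemes, like the one in \cite{KRS}, need bounded data and have much smaller exponents. For the differential equation itself, rates of convergence to $B$ follow from entropy and Wasserstein methods \cite{CT,Otto}, but the convexity behind them is lost on the lattice \cite{EM}.

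\subsection{Diffusive transport}
Our starting point is the work of Matthes, Rott and Schlichting \cite{MRS}, which continues their paper with Savar\'e \cite{MRSS}. They connect two densities by a second order continuity equation $\partial_s\rho=\partial_{xx}\w$ with a \emph{signed} flux $\w$, and they measure the flux relative to the density, by the action $\int\w^2/\rho$. They prove that the quadratic porous medium equation on a one-dimensional lattice contracts the resulting distance, whatever the mesh width.

We use their continuity equation, with $L$ in place of $\partial_{xx}$, and their way of propagating the flux along the flow. We replace the quadratic action by the supremum of $|\w|/\Phi$, where the mobility $\Phi$ is comparable to the density in the bulk. The outcome is that this action stays bounded for all times.

\begin{theorem}[Bounded action]\label{thm:flux}
Under the hypotheses of Theorem \ref{thm:main}, let $V_n$ be the corrected Barenblatt potential defined in \eqref{eq:V} below. For all large $n$, there are fluxes $\w_n$ with
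\[
 \rho_n-LV_n=L\w_n,\qquad \w_{n+1}-\w_n=\rho_n^m-(V_{n+1}-V_n),\qquad |\w_n(x)|\le C(n^\beta+|x|)^{-d}.
\]
\end{theorem}

Several further ingredients have known ancestors. Comparison at the level of potentials goes back to Pierre \cite{Pierre}. Kim and McCann \cite{KM} obtained optimal rates for the fast diffusion equation by trapping the potential between time shifts of the Barenblatt potential. Lemma \ref{lem:BC} is a discrete-time version of the estimate of B\'enilan and Crandall \cite{BC}. Expansions of lattice Green functions as in Lemma \ref{lem:green} are classical \cite{FU,Uchiyama}; we include a short proof of the form that we need.

\subsection{Outlook}
Two questions are not answered here.
\begin{enumerate}
\item \emph{Minimal moments.} For $m=1$, three moments of $\nu$ and one moment of $X_0$ suffice in \eqref{eq:BE}. Our proof needs more, since it controls the flux to second order in the mesh width.
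\item \emph{Symmetric steps.} If the third moments of $\nu$ vanish and $\E X_0=0$, then we expect a faster rate in \eqref{eq:TV}. For large $m$, it should be set by the lattice layer at the free boundary.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sct:overview} fixes the notation and explains the argument formally. Section \ref{sct:lattice} collects properties of the recursion, and Section \ref{sct:approx} constructs $V_n$. In Section \ref{sct:contract}, we prove the contraction estimate and Theorem \ref{thm:flux}. Theorem \ref{thm:main} and Corollary \ref{cor:BE} are deduced in Section \ref{sct:final}.

\section{Diffusive fluxes near the Barenblatt solution: an overview}\label{sct:overview}

\subsection{Normalization and self-similar variables}
We change coordinates by $x\mapsto\sqrt2\,\Sigma^{-1/2}(x-\E X_0)$. The steps then have covariance $2I$ and generate a lattice $\Lambda_0$ of some covolume $M$. The particle lives on a translate $\Lambda$ of $\Lambda_0$, and $\E X_0=0$. From now on, $B$ is the Barenblatt solution of $\partial_tB=\Delta B^m$ with mass $M$, centered at the new origin. The shift by $\E X_0$ is undone in Section \ref{sct:final}. The Taylor expansion of $L$ begins with
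\[
 L=\Delta-T(\partial)+\dots,\qquad T(\xi)=\frac16\sum_z\nu(z)(\xi\cdot z)^3.
\]

Let $R=R(1)t^\beta$ be the radius of the support of $B(t,\cdot)$, and put
\[
 \delta=\frac1R,\qquad y=\frac xR,\qquad \sigma=1-|y|^2,\qquad \jy=1+|y|,\qquad \gamma=\frac1{m-1}.
\]
Thus $\delta$ is the mesh width in the variable $y$. We have $B=bR^{-d}\sigma_+^\gamma$ with a constant $b>0$. With $\kappa=(bR^{-d})^m$, it follows for $t\ge1$ that
\begin{equation}\label{eq:scales}
 B^m=\kappa\sigma_+^{\gamma+1},\qquad mB^{m-1}=\frac{\beta R^2}{t}\,\frac{\sigma_+}{2\gamma},\qquad \kappa\delta^2\asymp t^{-1}R^{-d},\qquad t^{-1}\le C\delta^2 .
\end{equation}
Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $d,m,\nu,\rho_0$, but not on time or position. A subscript $n$ denotes evaluation at $t=n$. In estimates at step $n$, the quantities $R,\delta,y,\sigma,\kappa$ are taken at $t=n$.

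The linearized equation for the flux acts on self-similar functions by
\begin{equation}\label{eq:A}
 (\partial_t-mB^{m-1}\Delta)\big(R^{-k}f(y)\big)=\frac\beta tR^{-k}\A_kf,\qquad \A_kf=-kf-y\cdot\nabla f-\frac{\sigma_+}{2\gamma}\Delta f.
\end{equation}
For the Gaussian $\psi_0(y)=\exp(-(\gamma+\frac d2)|y|^2)$, direct differentiation gives
\begin{equation}\label{eq:gauss}
 \frac{\A_d\psi_0}{\psi_0}=
 \begin{cases}
 \frac1{2\gamma}\big((2\gamma+d)|y|^2-d\big)^2\ge0&\text{for }|y|\le1,\\[2pt]
 (2\gamma+d)|y|^2-d\ge2\gamma&\text{for }|y|\ge1.
 \end{cases}
\end{equation}

\subsection{The formal argument}
This subsection only serves as motivation. Let a curve of densities satisfy $\partial_s\rho=\Delta\w$, and let each of its points evolve by $\partial_t\rho=\Delta\rho^m$. As in \cite{MRS}, the continuity equation persists if $\partial_t\w=m\rho^{m-1}\Delta\w$. The density is a supersolution of this equation:
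\begin{equation}\label{eq:formal}
 (\partial_t-m\rho^{m-1}\Delta)\rho=m(m-1)\rho^{m-2}|\nabla\rho|^2 .
\end{equation}
Hence a bound $|\w|\le K\rho$ is preserved. Such a flux is of size $R^{-d}$, whereas the potential of $B$ varies by $R^{2-d}$. Bounded action therefore means a relative accuracy $\delta^2$ for the potential.

For $\rho=B$, the right-hand side of \eqref{eq:formal} behaves like $\kappa\delta^2\sigma^{\gamma-1}$ at the free boundary, which is singular if $m>2$. The fourth order Taylor term of $L$ produces an error with the same singularity. So the contraction is just strong enough to absorb that error.

Three tasks remain. The third order Taylor term is too large to be absorbed, and has to be removed by a corrector. The flux does not vanish outside the support of $B$, so $B$ must be replaced by a positive mobility. Finally, the density has to be recovered from the flux. This last step costs a square root, and turns $\delta^2$ into the rate $\delta$.

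\section{The flow on the lattice}\label{sct:lattice}

\subsection{Decay and order preservation}
The function $p\mapsto p-p^m$ is increasing only on $[0,\rho_*]$, where $\rho_*=m^{-\gamma}$. To see that the densities enter this range, we use the mean distance of two independent particles. For $d=1$ and $m=2$, this is, up to a factor, the functional that drives the porous medium flow in \cite{MRS}.

\begin{lemma}[Decay]\label{lem:decay}
For every initial law, $\|\rho_n\|_\infty\to0$. If $\|\rho_n\|_\infty\le\rho_*$, then $\|\rho_{n+1}\|_\infty\le\|\rho_n\|_\infty$.
\end{lemma}

\begin{proof}
The second claim follows from $\rho_{n+1}=(\rho_n-\rho_n^m)+\nu*\rho_n^m$. For the first, let $(X_n')$ be an independent copy of the Markov chain $(X_n)$, and let $Y_n=X_n-X_n'$. The increments of $Y$ have conditional mean zero and bounded variance. By Jensen's inequality, the conditional mean of $|Y_{n+1}|-|Y_n|$ is non-negative. On the event $X_n=X_n'=x$, averaging first over the step of $X'$ shows that it is at least $\rho_n(x)^{m-1}\sum_z|z|\nu(z)$. Therefore
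\[
 c\sum_{k<n}\sum_x\rho_k(x)^{m+1}\le\E\big(|Y_n|-|Y_0|\big)\le\E|Y_n-Y_0|\le C\sqrt n .
\]
So $\liminf_n\|\rho_n\|_\infty=0$, and the second claim turns this into a limit.
\end{proof}

We fix $n_0$ such that $\|\rho_n\|_\infty\le(1-\frac1m)\rho_*$ for all $n\ge n_0$.

For functions on $\Lambda$ of at most linear growth, define $\Sop f=f+(Lf)_+^m$. If $Lf=\rho_n$, then $L\Sop f=\rho_{n+1}$.

\begin{lemma}[Propagation of fluxes]\label{lem:order}
We have
\begin{equation}\label{eq:fluxstep}
 \Sop(f+\w)-\Sop f=\w+aL\w,\qquad a=m\int_0^1(Lf+sL\w)_+^{m-1}\dd s.
\end{equation}
In particular, if $f\le g$, $Lf\le\rho_*$ and $Lg\le\rho_*$, then $\Sop f\le\Sop g$.
\end{lemma}

\begin{proof}
Differentiate $(\rho^s)_+^m$ along the curve $\rho^s=Lf+sL\w$, which satisfies $\partial_s\rho^s=L\w$. This gives \eqref{eq:fluxstep}. For $\w=g-f\ge0$, we have $0\le a\le1$, and so $\w+aL\w=(1-a)\w+a\,\nu*\w\ge0$.
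\end{proof}

\begin{lemma}[One-sided estimate in time]\label{lem:BC}
For all large $n$, we have $\rho_{n+1}\ge(1-C/n)\rho_n$.
\end{lemma}

\begin{proof}
Define $c_{n_0}=1/m$ and $c_{n+1}=c_n(1-c_n)^{m-1}$. Then $1/c_{n+1}\ge1/c_n+m-1$, so $c_n\le C/n$. We prove $\rho_{n+1}\ge(1-c_n)\rho_n$ by induction. At $n=n_0$, this follows from $\rho_{n+1}\ge\rho_n-\rho_n^m$.

Assume it at step $n$, and write $\tau=1-c_n$, $p=\rho_n(x)$, $q=\rho_{n+1}(x)$. Then $p\le q/\tau\le\rho_*$, and
\[
 \nu*\rho_{n+1}^m(x)\ge\tau^m\,\nu*\rho_n^m(x)=\tau^m\big(q-(p-p^m)\big)\ge\tau^mq-\tau^{m-1}q+q^m .
\]
Adding $q-q^m$ yields $\rho_{n+2}(x)\ge(1-\tau^{m-1}c_n)q$, as required.
\end{proof}

\subsection{Inverse of the generator}
Let $\Gamma$ be the usual radial fundamental solution of $\Delta$. Its limit $\Gamma_\infty$ at infinity is $0$ for $d\ge3$, and $+\infty$ for $d\le2$. Let $\Gamma^{(2)}$ be a radial solution of $\Delta\Gamma^{(2)}=\Gamma$, and put
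\[
 \Gamma_1=T(\partial)\Gamma^{(2)},\qquad \Gamma_*=M(\Gamma+\Gamma_1).
\]
The function $\Gamma_1$ is homogeneous of degree $1-d$, and $\Delta\Gamma_1=T(\partial)\Gamma$. For $|x|\ge2$ and $|z|\le|x|/2$,
\begin{equation}\label{eq:taylorG}
 \Gamma_*(x-z)=\Gamma_*(x)-z\cdot\nabla\Gamma_*(x)+O(|z|^2|x|^{-d}).
\end{equation}

\begin{lemma}[Green function]\label{lem:green}
There is $G:\Lambda_0\to\R$ with $LG=\mathbf 1_{\{0\}}$ and $G(x)=\Gamma_*(x)+O(|x|^{-d})$ for $x\ne0$.
\end{lemma}

\begin{proof}
The symbol of $L$ is the smooth function
\[
 \lambda(\xi)=\sum_z\nu(z)e^{-i\xi\cdot z}-1=-|\xi|^2+iT(\xi)+O(|\xi|^4).
\]
Let $Q$ be a centered period cell of $\lambda$, of volume $(2\pi)^d/M$. Since the steps generate $\Lambda_0$, the origin is the only zero of $\lambda$ in $\overline Q$. Away from the origin, the Fourier transform of $\Gamma_*$ is $Mq$, where $q=-|\xi|^{-2}-iT(\xi)|\xi|^{-4}$.

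Choose an even smooth cut-off $\zeta$, supported in the interior of $Q$ and equal to one near $0$, and let $G_0=\Gamma_**\check\zeta$. By \eqref{eq:taylorG}, every Schwartz function $\varphi$ with vanishing first moments satisfies $\Gamma_**\varphi=(\int\varphi)\Gamma_*+O(|x|^{-d})$ at infinity. Hence $G_0-\Gamma_*$ and $D^2G_0$ are $O(|x|^{-d})$, and so is $LG_0$. In particular $LG_0\in L^2(\R^d)$, and its Fourier transform is the function $M\lambda\zeta q$. It follows that
\[
 G(x)=G_0(x)+\frac M{(2\pi)^d}\int_Q\Big(\frac1\lambda-\zeta q\Big)e^{i\xi\cdot x}\dd\xi
\]
satisfies $LG=\mathbf 1_{\{0\}}$ on $\Lambda_0$.

The function $1/\lambda-\zeta q$ is smooth on the punctured torus. Its derivatives of order $j\ge0$ are $O(|\xi|^{-j})$, because $q$ consists of the first two terms in the expansion of $1/\lambda$. In a smooth dyadic decomposition, the piece at $|\xi|\asymp2^{-k}$ thus contributes $O(2^{-kd}(1+2^{-k}|x|)^{-d-1})$ to the integral. The sum over $k$ is $O(|x|^{-d})$.
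\end{proof}

We define the lattice potentials on $\Lambda$ by
\[
 u_0(x)=\E\,G(x-X_0),\qquad u_{n+1}=u_n+\rho_n^m .
\]
Then $Lu_n=\rho_n$ and $u_{n+1}=\Sop u_n$.

\begin{lemma}[Lattice potential]\label{lem:pot}
For each fixed $n$, there is $C_n$ such that $|u_n-\Gamma_*|\le C_n|x|^{-d}$ for $|x|\ge2$. Moreover, $u_n(x)<\Gamma_\infty\le\lim_ku_k(x)$ for all $n$ and $x$.
\end{lemma}

\begin{proof}
Since $\E X_0=0$, the difference $u_0(x)-\Gamma_*(x)$ is the mean of
\[
 G(x-X_0)-\Gamma_*(x)+X_0\cdot\nabla\Gamma_*(x).
\]
If $|X_0|\le|x|/2$, this is $O((1+|X_0|^2)|x|^{-d})$ by Lemma \ref{lem:green} and \eqref{eq:taylorG}. Otherwise, each of the three terms is bounded by $C|X_0|\le C|X_0|^{d+1}|x|^{-d}$. This proves the first claim for $n=0$. It follows for all $n$, since each $\rho_k$ has a finite moment of order $d+1$.

For the second claim, note that no finite non-empty set is invariant under a non-zero translation. Suppose that $d\ge3$ and that $u_n\ge0$ somewhere. Since $u_n<0$ near infinity, its maximizers form a finite non-empty set. By $Lu_n\ge0$, this set is invariant under $x\mapsto x-z$ whenever $\nu(z)>0$, a contradiction.

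Similarly, suppose that the increasing limit $u_\infty=\lim_ku_k$ is below $\Gamma_\infty$ somewhere. Since $u_\infty\ge u_0$ and $u_0\to\Gamma_\infty$ at infinity, the minimizers of $u_\infty$ form a finite non-empty set. Monotone convergence and Lemma \ref{lem:decay} give $\nu*u_\infty=u_\infty$. So this set is invariant too, which is again a contradiction.
\end{proof}

\section{An approximate potential}\label{sct:approx}

\subsection{The corrector}
The potential $U=\Gamma*B$ satisfies $\Delta U=B$ and $\partial_tU=B^m$, and it equals $M\Gamma$ for $|x|\ge R$. With $W=\Gamma*\sigma_+^\gamma$, we have $U=bR^{2-d}W(y)$, plus $\frac M{2\pi}\log R$ if $d=2$. In the unit ball, $W$ is an analytic function of $|y|^2$. The difference $\widetilde W=W-\frac Mb\Gamma$ vanishes for $|y|\ge1$. Integrating the radial equation $\Delta\widetilde W=\sigma^\gamma$ inwards gives
\begin{equation}\label{eq:Wtilde}
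 |D^j\widetilde W|\le C_j\sigma^{\gamma+2-j}\qquad\text{for }\tfrac12\le|y|<1,\ j\ge0.
\end{equation}

\begin{lemma}[Corrector]\label{lem:corrector}
There is $W_1\in C^1(\R^d)$, smooth in the open unit ball, with
\begin{equation}\label{eq:corr}
 \A_{d-1}W_1=-\frac{\sigma}{2\gamma}T(\partial)W\quad\text{for }|y|<1,
\end{equation}
such that $\widetilde W_1=W_1-\frac Mb\Gamma_1$ vanishes for $|y|\ge1$ and satisfies, for every $\theta\in(0,\gamma)$,
\begin{equation}\label{eq:W1tilde}
 |D^j\widetilde W_1|\le C_\theta\,\sigma^{\theta+1-j}\qquad\text{for }\tfrac12\le|y|<1,\ 0\le j\le3.
\end{equation}
\end{lemma}

\begin{proof}
Write $T(\xi)=H_3(\xi)+|\xi|^2H_1(\xi)$, with $H_l$ harmonic and homogeneous of degree $l$. For a function $f$ of $\tau=|y|^2$, one has $H_l(\partial)f=2^lH_l(y)f^{(l)}(\tau)$. Consequently,
\[
 T(\partial)W=\sum_lH_lq_l(\tau),\qquad T(\partial)\widetilde W=\sum_lH_l\tilde q_l(\tau),\qquad \frac Mb\Gamma_1=\sum_lk_lH_l\,\tau^{(1-d-l)/2},
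\]
with real constants $k_l$. The $q_l$ are analytic on $[0,1)$. By \eqref{eq:Wtilde}, we have $\tilde q_l=O(\sigma^{\gamma-1})$ and $\tilde q_l'=O(\sigma^{\gamma-2})$ as $\sigma=1-\tau\downarrow0$.

We seek $W_1$ in the ball as a sum of terms $H_l(y)g(\tau)$, one for each $l\in\{1,3\}$ with $H_l\ne0$. Equation \eqref{eq:corr} becomes
\begin{equation}\label{eq:ode}
 \tau g''+\Big(\frac d2+l+\frac{\gamma\tau}{1-\tau}\Big)g'+\frac{\gamma(d-1+l)}{2(1-\tau)}\,g=\frac{q_l}4 .
\end{equation}
The point $\tau=0$ is regular singular, with exponents $0$ and $1-\frac d2-l<0$. Hence, for each value of $g(0)$, there is one solution that is analytic on $[0,1)$. Since $\Gamma_1$ is homogeneous and $\Delta\Gamma_1=T(\partial)\Gamma$, the function $\tilde g=g-k_l\tau^{(1-d-l)/2}$ solves \eqref{eq:ode} with $\tilde q_l$ in place of $q_l$.

At $\tau=1$, the exponents are $0$ and $\gamma+1$. The homogeneous equation has solutions $g_1=1+O(\sigma)$ and $g_2=\sigma^{\gamma+1}(1+O(\sigma))$, with $g_1'=O(1)$, $g_2'=O(\sigma^\gamma)$ and Wronskian of exact order $\sigma^\gamma$. We apply variation of constants, integrating the coefficient of $g_1$ from $\sigma=0$ and that of $g_2$ from $\sigma=\frac12$. These coefficients are $O(\sigma^{\gamma+1})$ and $O(|\log\sigma|)$, respectively. Thus, for some $\alpha\in\R$,
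\[
 \tilde g=\alpha g_1+O(\sigma^{\theta+1}),\qquad \tilde g'=\alpha g_1'+O(\sigma^\theta).
\]
If $\alpha=0$, then the differential equation and its derivative give $\tilde g''=O(\sigma^{\theta-1})$ and $\tilde g'''=O(\sigma^{\theta-2})$, which proves \eqref{eq:W1tilde}.

We can achieve $\alpha=0$ by adding a multiple of the analytic homogeneous solution $g_0$ with $g_0(0)=1$, provided that $g_0(1)\ne0$. Suppose that $g_0(1)=0$. Then $f=H_lg_0$ is odd, non-zero, vanishes on the unit sphere, and solves $\A_{d-1}f=0$ in the ball. So $f/\psi_0$ attains a maximum $\mu>0$ at an interior point. There, $\mu\psi_0-f$ has a zero minimum, which forces $\A_{d-1}(\mu\psi_0-f)\le0$. This contradicts $\A_{d-1}\psi_0=\A_d\psi_0+\psi_0>0$, see \eqref{eq:gauss}.
\end{proof}

The corrected potential is
\begin{equation}\label{eq:V}
 V(t,x)=U(t,x)+bR^{1-d}W_1(y).
\end{equation}
It equals $\Gamma_*$ for $|x|\ge R$. Let $Z=\Delta W_1-T(\partial)W$ in the open unit ball, and $Z=0$ outside. Near the sphere, $Z=\Delta\widetilde W_1-T(\partial)\widetilde W$. So \eqref{eq:A} and \eqref{eq:Wtilde}--\eqref{eq:W1tilde} give
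\begin{equation}\label{eq:Vt}
 \partial_tV=\kappa\big(\sigma_+^{\gamma+1}+m\delta\sigma_+Z\big),\qquad\text{with }|Z|+\sigma|\nabla Z|\le C\sigma^{\theta-1}\text{ for }|y|<1.
\end{equation}
We have $|W_1|\le C\jy^{1-d}$, while $W\le-c\jy^{2-d}$ for $d\ge3$, and $W>0$ for $d=1$. Therefore, in every dimension,
\begin{equation}\label{eq:Vlimit}
 V_n<\Gamma_\infty\ \text{ everywhere for large }n,\qquad V_n(x)\to\Gamma_\infty\ \text{ for each fixed }x.
\end{equation}

\subsection{Consistency}\label{sct:consistency}
Put $\bar m=\max(m,2)$. Since $\gamma>1/m$ and $m\gamma=1+\gamma$, we can fix $\theta\in(\gamma/2,\gamma)$ and $\eta\in(0,1/m)$ such that
\begin{equation}\label{eq:param}
 \gamma-\bar m(\gamma-\theta)\ge\frac1m,\qquad m\theta'\ge1+\frac1m+\eta,\qquad\text{where }\theta'=\theta-\eta(\theta+2).
\end{equation}
We use two lengths and one weight,
\[
 \ell=R^{1/m},\qquad r=(R+|x|)^\eta,\qquad J_n=\jy^{-d-2}+(\sigma_++\delta)^{\frac1m-1}\mathbf 1_{\{|x|\le R+\ell\}} .
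\]

Call a term \emph{negligible} if it is $O((R+|x|)^{-j})$ for every $j$. Let $L'$ be defined like $L$, with the sum restricted to $|z|\le r$. The omitted steps make a negligible contribution to each moment of $\nu$. This has two consequences for the functions $f$ that occur below. First, $Lf-L'f$ is negligible if $|f|\le C(R+|\cdot|)$. Second, if the derivatives involved are bounded by a power of $R+|x|$, then up to negligible terms
\begin{equation}\label{eq:taylor}
 L'f=O(|D^2f|),\qquad L'f=\Delta f+O(|D^3f|),\qquad L'f=\Delta f-T(\partial)f+O(|D^4f|).
\end{equation}
Here the remainders are suprema over the ball of radius $r$ about $x$. For bounded steps, $L'=L$ when $n$ is large.

\begin{lemma}[Consistency]\label{lem:cons}
We have $\sup_\Lambda|LV_n-B_n|=o(R^{-d})$. For large $n$, we have $|LV_n|\le C|x|^{-d-2}$ on $\{|x|\ge R+\ell\}$, and the residual $E_n=V_{n+1}-\Sop V_n$ satisfies
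\[
 |E_n|\le Cn^{-1}R^{-d}J_n\quad\text{on }\Lambda.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, the last claim is equivalent to $|E_n|\le C\kappa\delta^2J_n$. Note that $R(n+1)-R(n)\to0$. We distinguish three regions.

\emph{Exterior: $|x|\ge R+2r$.} For large $n$, this region contains $\{|x|\ge R+\ell\}$. Here $V_{n+1}=V_n$ and $L'V_n=L'\Gamma_*$. By \eqref{eq:taylor} and $\Delta\Gamma_1=T(\partial)\Gamma$, we have $L'\Gamma_*=O(|x|^{-d-2})$. Hence $|E_n|\le C|x|^{-(d+2)m}\le C\kappa\delta^2\jy^{-d-2}$.

\emph{Layer: $||x|-R|<2r$.} Here $|\sigma|\le C\delta^{1-\eta}$, also within distance $r$ of $x$ and for $t\in[n,n+1]$. At these points, \eqref{eq:Wtilde} and \eqref{eq:W1tilde} give
\[
 |V-\Gamma_*|\le CR^{2-d}\delta^{(1-\eta)(\theta+2)}=CR^{-d}\delta^{\theta'}.
\]
Together with the bound on $L'\Gamma_*$, this yields $|LV_n|\le CR^{-d}(\delta^{\theta'}+\delta^2)$. In particular, both $LV_n$ and $B_n$ are $o(R^{-d})$. By \eqref{eq:Vt}, we have $|V_{n+1}-V_n|\le C\kappa\delta^{\theta'+1}\le C\kappa\delta^{m\theta'}$. So \eqref{eq:param} implies
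\[
 |E_n|\le C\kappa(\delta^{m\theta'}+\delta^2)\le C\kappa\delta^2\big(\delta^{\frac1m-1+\eta}+1\big)\le C\kappa\delta^2J_n .
\]

\emph{Interior: $|x|\le R-2r$.} Here $\sigma\ge c\delta$, and $\sigma$ changes by a bounded factor within distance $r$ of $x$ and for $t\in[n,n+1]$. Apply the third formula in \eqref{eq:taylor} to $U$, and the second to the corrector. This gives
\[
 LV_n=bR^{-d}\big(\sigma^\gamma+\delta Z+e_1+e_2\big),\qquad |e_1|\le C\delta^2\sigma^{\theta-2},\quad|e_2|\le C\delta^2 .
\]
The last three terms in the bracket tend to zero uniformly, so $LV_n-B_n=o(R^{-d})$. Dropping $e_2$ changes $(LV_n)_+^m$ by $O(\kappa\delta^2)$. Next, we use
\[
 |(1+\zeta)_+^m-1-m\zeta|\le C(\zeta^2+|\zeta|^{\bar m})\qquad\text{for}\quad\zeta=\frac{\delta Z+e_1}{\sigma^\gamma}=O\Big(\frac\delta\sigma\,\sigma^{\theta-\gamma}\Big).
\]
In view of \eqref{eq:Vt} and \eqref{eq:param}, we obtain
\[
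 |(LV_n)_+^m-\partial_tV(n,\cdot)|\le C\kappa\delta^2\big(1+\sigma^{\theta-1}+\sigma^{\gamma-1-\bar m(\gamma-\theta)}\big)\le C\kappa\delta^2\sigma^{\frac1m-1}.
\]
Finally, \eqref{eq:Vt} shows that $|\partial_t^2V|\le C\kappa n^{-1}(1+\delta\sigma^{\theta-1})\le C\kappa\delta^2$ on $[n,n+1]$. This bounds the difference between $V_{n+1}-V_n$ and $\partial_tV(n,\cdot)$.
\end{proof}

\section{Mesh-uniform contractivity}\label{sct:contract}

\subsection{The mobility}
The mobility has a smooth part and a part that is adapted to the free boundary. Fix a smooth function $\psi_1$ that equals $-1$ for $|y|\le1$, and $|y|^{-d}+|y|^{-d-2}$ for $|y|\ge2$. In these two regions, $\A_d\psi_1$ equals $d$ and $2|y|^{-d-2}$, respectively. By \eqref{eq:gauss}, the function $\psi=\psi_0+\varepsilon_0\psi_1$, with a small $\varepsilon_0>0$, satisfies
\begin{equation}\label{eq:psi}
 \psi\asymp\jy^{-d},\qquad \A_d\psi\ge c\jy^{-d-2}.
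\end{equation}
Next, introduce the increasing $C^{1,1}$ functions
\[
 g(v)=\begin{cases}v,&v\le0,\\ m\big((1+v)^{1/m}-1\big),&v\ge0,\end{cases}
 \qquad
 h(\tau)=\begin{cases}e^{\tau+2},&\tau\le-2,\\ \tau+3,&\tau\ge-2.\end{cases}
\]
Note that $g$ is concave. With a small $\varepsilon_1>0$ to be chosen, define
\[
 \Psi=R^{-d}\psi(y),\qquad \phi=R^{-d}\,h\Big(\frac{g(R-|x|)}{\ell}\Big),\qquad \Phi=\Psi+\varepsilon_1\phi .
\]
For $R\ge1$, we have $0<\phi\le CR^{-d}e^{-|y|}$, and therefore $\Phi\asymp(R+|x|)^{-d}$.

\begin{proposition}[Contraction with a margin]\label{prp:contract}
There are $\varepsilon_1,c_1>0$ with the following property. If the functions $a_n:\Lambda\to[0,\infty)$ satisfy
\begin{equation}\label{eq:a}
 \sup_\Lambda|a_n-mB_n^{m-1}|=o(R^2/n),\qquad \sup_{|x|\ge R+\ell}a_n=o(R\ell/n),
\end{equation}
then, for all large $n$,
\begin{equation}\label{eq:key}
 \Phi_{n+1}\ge\Phi_n+a_nL\Phi_n+c_1n^{-1}R^{-d}J_n .
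\end{equation}
Moreover, $|L\Phi_n|\le CR^{-d}\ell^{-1}$ on $\Lambda$, and $|L\Phi_n|\le CR^{-d}\ell^{-2}$ for $|x|\ge R+\ell$.
\end{proposition}

Inequality \eqref{eq:key} is the lattice substitute for \eqref{eq:formal}. It implies that the step $\w\mapsto\w+a_nL\w$ preserves a bound $|\w|/\Phi\le K$ on the action, even if a source of size $c_1Kn^{-1}R^{-d}J_n$ is added.

\begin{proof}
\emph{The smooth part.} Let $\dot\psi=-d\psi-y\cdot\nabla\psi$. The functions $\dot\psi$, $y\cdot\nabla\dot\psi$, $D^2\psi$ and $D^3\psi$ are all $O(\jy^{-d-2})$. Hence, uniformly in $x$,
\[
 \Psi_{n+1}-\Psi_n=\frac\beta nR^{-d}\big(\dot\psi+o(1)\jy^{-d-2}\big),\qquad
 L\Psi_n=R^{-d-2}\big(\Delta\psi+o(1)\jy^{-d-2}\big).
\]
By \eqref{eq:scales}, \eqref{eq:psi} and the first condition in \eqref{eq:a}, it follows for large $n$ that
\begin{equation}\label{eq:smoothpart}
 \Psi_{n+1}-\Psi_n-a_nL\Psi_n\ge cn^{-1}R^{-d}\jy^{-d-2}.
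\end{equation}

\emph{The time increment of $\phi$.} Write $v=R-|x|$ and $\mu=\frac R\ell h'g'$, where $g,g'$ are evaluated at $v$, and $h,h'$ at $g(v)/\ell$. Then
\[
 \frac t\beta R^d\partial_t\phi=\mu-d\,h-\frac{h'g}{m\ell}\ge\mu-C\jy^{-d-2},
\]
because $g\le0$ for $|x|\ge R$, and $g\le C\ell$ for $|x|\le R$. The factor $h'$ is non-decreasing in $t$, and $Rg'/\ell$ changes by a bounded factor on $[n,n+1]$. Thus
\begin{equation}\label{eq:phit}
 \phi_{n+1}-\phi_n\ge n^{-1}R^{-d}\big(c\mu_n-C\jy^{-d-2}\big).
\end{equation}
For $|x|\le R+\ell$, we have $h'=1$, and so
\begin{equation}\label{eq:mu}
 \mu_n=\big(\delta(1+v_+)\big)^{\frac1m-1}\asymp(\sigma_++\delta)^{\frac1m-1}.
\end{equation}

\emph{The spatial increment of $\phi$.} The function $\phi_n$ has Lipschitz constant $R^{-d}/\ell$, so $|L\phi_n|\le CR^{-d}/\ell$. It is concave on the ball $\{|x|\le R+2\ell\}$, and $r\le\ell$ for $|x|\le2R$. For $|x|\le R+\ell$, comparison with a supporting affine function therefore shows that $L\phi_n$ is bounded above by a negligible term.

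For $R+\ell\le|x|\le2R$, we have $\phi_n=R^{-d}h(v/\ell)$ within distance $r$ of $x$. Since $0\le h''\le h'$, the first formula in \eqref{eq:taylor} gives, up to a negligible term,
\[
 |L\phi_n|\le CR^{-d}\ell^{-2}h'=C\frac{R^{-d}\mu_n}{R\ell}.
\]
For $|x|\ge2R$, we have $\phi_n\le Ce^{-|x|/(4\ell)}$ within distance $r$ of $x$, so $L\phi_n$ is negligible. These estimates and the formula for $L\Psi_n$ prove the stated bounds on $L\Phi_n$. With the second condition in \eqref{eq:a}, they also give, uniformly on $\Lambda$,
\[
 a_nL\phi_n\le o(1)\,n^{-1}R^{-d}\big(\mu_n+\jy^{-d-2}\big).
\]

Combine this with \eqref{eq:smoothpart}--\eqref{eq:mu}, and choose $\varepsilon_1$ so small that \eqref{eq:smoothpart} absorbs the negative term in \eqref{eq:phit}. The constants in these three formulas do not depend on $(a_n)$, and hence neither do $\varepsilon_1$ and $c_1$.
\end{proof}

\subsection{Boundedness of the action}

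\begin{proof}[Proof of Theorem \ref{thm:flux}]
The flux $\w_n=u_n-V_n$ satisfies the two identities by definition. To bound it, let $V_n^\pm=V_n\pm K\Phi_n$, with a constant $K\ge1$. By \eqref{eq:fluxstep},
\[
 V^\pm_{n+1}-\Sop V_n^\pm=E_n\pm K\big(\Phi_{n+1}-\Phi_n-a_n^\pm L\Phi_n\big),\qquad
 a_n^\pm=m\int_0^1(LV_n\pm sKL\Phi_n)_+^{m-1}\dd s .
\]
We verify \eqref{eq:a} for fixed $K$. By Lemma \ref{lem:cons} and the bounds on $L\Phi_n$, the functions $LV_n\pm sKL\Phi_n$ equal $B_n+o(R^{-d})$ uniformly. This gives the first condition, since $R^{-d(m-1)}\asymp R^2/n$. For $|x|\ge R+\ell$, the same functions are $O(KR^{-d}\ell^{-2})$, so there
\[
 a_n^\pm\le CK^{m-1}\frac{R^2}n\ell^{2-2m}=CK^{m-1}R^{\frac1m-1}\,\frac{R\ell}n .
\]
This gives the second condition.

Now fix $K$ so large that $c_1K$ exceeds the constant in the bound on $E_n$, and that $K\Phi_n\ge C_{n_0}|x|^{-d}$ whenever $|x|\ge R\ge2$, with $C_{n_0}$ from Lemma \ref{lem:pot}. Then there is $N$ such that, for all $n\ge N$,
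\begin{equation}\label{eq:barriers}
 V_{n+1}^+\ge\Sop V_n^+,\qquad V_{n+1}^-\le\Sop V_n^-,\qquad LV_n^\pm\le\rho_*,\qquad V_n<\Gamma_\infty,\qquad R\ge2 .
\end{equation}
Since $V_N=\Gamma_*$ for $|x|\ge R(N)$, we have $V_N^-\le u_{n_0}\le V_N^+$ outside a finite set.

On that finite set, the order is achieved by waiting. The sequence $V_n^+$ is non-decreasing by \eqref{eq:barriers}. Its limit is at least $\Gamma_\infty>u_{n_0}$, by \eqref{eq:Vlimit} and Lemma \ref{lem:pot}. Hence $u_{n_0}\le V^+_{N'}$ on all of $\Lambda$ for some $N'\ge N$. Likewise, $u_n$ is non-decreasing, with limit at least $\Gamma_\infty>V_N^-$. Hence $V_N^-\le u_{n'}$ on all of $\Lambda$ for some $n'\ge n_0$.

Lemma \ref{lem:order} and \eqref{eq:barriers} propagate both inequalities. So there are fixed integers $k_\pm$ with
\[
 V^-_{n+k_-}\le u_n\le V^+_{n+k_+}\qquad\text{for all large }n.
\]
By \eqref{eq:Vt}, the differences $V_{n+k_\pm}-V_n$ are $O(R^{-dm})$ and vanish for $|x|\ge2R$. Since $m>1$ and $\Phi_{n+k_\pm}\le C(R+|x|)^{-d}$, the bound on $\w_n$ follows.
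\end{proof}

\section{From fluxes to densities}\label{sct:final}

We need an elementary bound for Riemann sums. The function $B_n$ is a superposition of indicator functions of balls of radius at most $R$, with total weight $bR^{-d}$. Only $O(R^{d-1})$ lattice points lie within a fixed distance of any of the corresponding spheres. So, for each fixed $r_0$,
\begin{equation}\label{eq:osc}
 \sum_{x\in\Lambda}\ \sup_{|z|\le r_0}|B_n(x+z)-B_n(x)|\le C\delta,\qquad\text{and in particular}\quad\sum_{x\in\Lambda}B_n(x)=1+O(\delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to consider large $n$. Let $1\le N\le n/2$ be an integer, and put $\varepsilon=N/n$. Since $u_{k+1}-u_k=\rho_k^m$, Lemma \ref{lem:BC} gives
\[
 e^{-C\varepsilon}\,\frac{u_n-u_{n-N}}N\le\rho_n^m\le e^{C\varepsilon}\,\frac{u_{n+N}-u_n}N .
\]
By Theorem \ref{thm:flux}, replacing $u$ by $V$ in these quotients causes an error $O(R^{-d}/N)=O(\kappa\delta^2/\varepsilon)$. The quotients for $V$ are time averages of \eqref{eq:Vt}. On $[n-N,n+N]$, the value of $\sigma_+$ changes by $O(\varepsilon)$, and $\kappa$ changes by a factor $1+O(\varepsilon)$. Since $\theta\ge\gamma/2$, we conclude that
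\[
 |\rho_n^m-B_n^m|\le C\kappa\Big(\varepsilon(\sigma_++\varepsilon)^\gamma+\delta(\sigma_++\varepsilon)^{\gamma/2}+\frac{\delta^2}\varepsilon\Big).
\]

We choose $N$ in dependence on the point $x$. Put $\sigma_0=\delta^{2/(2+\gamma)}$ and $\bar\sigma=\max(\sigma,\sigma_0)$, so that $\delta\le\delta\bar\sigma^{-\gamma/2}\le\sigma_0$. Since $n\delta\to\infty$, the choice $N=\lceil n\delta\bar\sigma^{-\gamma/2}\rceil$ is admissible. It gives $\varepsilon\asymp\delta\bar\sigma^{-\gamma/2}$ and $\varepsilon\le2\bar\sigma$, and therefore
\begin{equation}\label{eq:pointwise}
 |\rho_n^m-B_n^m|\le C\kappa\delta\,\bar\sigma^{\gamma/2}\qquad\text{on }\Lambda .
\end{equation}

For the total variation, note that the number of lattice points with $0<\sigma\le\tau$ is at most $CR^d\tau$ when $\tau\ge\delta$. Where $\sigma\ge\sigma_0$, estimate \eqref{eq:pointwise} yields
\[
 (B_n-\rho_n)_+\le\frac{(B_n^m-\rho_n^m)_+}{B_n^{m-1}}\le CR^{-d}\delta\,\sigma^{\gamma/2-1}.
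\]
Summation over the dyadic shells $\sigma\asymp2^{-j}$ gives at most $C\delta\sum_{j\ge0}2^{-j\gamma/2}\le C\delta$. The sum of $B_n$ over $\{\sigma<\sigma_0\}$ is at most $C\sigma_0^{\gamma+1}\le C\delta$. With \eqref{eq:osc}, we arrive at
\[
 \sum_\Lambda|\rho_n-B_n|=2\sum_\Lambda(B_n-\rho_n)_++1-\sum_\Lambda B_n\le C\delta .
\]

This and \eqref{eq:pointwise} are \eqref{eq:TV} and \eqref{eq:sup} for the Barenblatt solution centered at $\E X_0$. Moving its center to the origin costs $O(\delta)$ in \eqref{eq:TV}, by \eqref{eq:osc}. It costs $O(\delta)$ in \eqref{eq:sup} too, since $B_n^m$ has Lipschitz constant $C\kappa\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BE}]
We return to the original coordinates. By \eqref{eq:TV}, the probability in \eqref{eq:BE} differs by $O(\delta)$ from the sum of $B_n$ over $\Z^d\cap n^\beta A$. Uniformly over convex sets $A$, only $O(R^{d-1})$ lattice cells meet both the boundary of $n^\beta A$ and the support of $B_n$. Each of them contributes $O(R^{-d})$ to the difference between this sum and the integral. The other cells are controlled by \eqref{eq:osc}. This proves the upper bound. For the lower bound, take the slab $A=\{0<x_1<n^{-\beta}\}$. It never contains $n^{-\beta}X_n$, but it carries Barenblatt mass at least $cn^{-\beta}$.

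Now let the law of $X_0$ be arbitrary. Lemma \ref{lem:decay} still provides $n_0$ with $\|\rho_{n_0}\|_\infty<\rho_*$. Given $\varepsilon>0$, choose a finitely supported probability density $\tilde\rho_{n_0}\le\rho_*$ within $\ell^1$ distance $\varepsilon$ of $\rho_{n_0}$, and let it evolve by \eqref{eq:cm}. The difference $e_n=\rho_n-\tilde\rho_n$ satisfies $e_{n+1}=(1-a)e_n+\nu*(ae_n)$ with a function $0\le a\le1$. So its $\ell^1$ norm remains at most $\varepsilon$. Theorem \ref{thm:main} applies to $\tilde\rho$, and $B_{n-n_0}-B_n\to0$ in $\ell^1$. Hence the limit superior of the error in \eqref{eq:TV} is at most $\varepsilon$. The claim for \eqref{eq:BE} follows as above.
\end{proof}

\begin{remark}[Optimality of the local estimates]\label{rem:sharp}
Replacing $X_0$ by $X_0+e$, with $e\in\Z^d$, translates each $\rho_n$ by $e$. Taylor expansion on a compact subset of $\{B(1,\cdot)>0\}$ shows that
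\[
 \liminf_n\,n^\beta\sum_x|B_n(x-e)-B_n(x)|\ge c|e|,\qquad
 \liminf_n\,n^{(dm+1)\beta}\sup_x|B_n^m(x-e)-B_n^m(x)|\ge c|e|.
\]
By the triangle inequality, the errors in \eqref{eq:TV} and \eqref{eq:sup} for $X_0+e$ are therefore of exact order $n^{-\beta}$ once $|e|$ is large.
\end{remark}

\end{document}
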